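# Unconditional convergence of Keller–Segel and degenerate Cahn–Hilliard flows to Hele-Shaw flow with surface tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-phase Hele-Shaw flow with surface tension has been derived from density-constrained chemotaxis, from the Keller–Segel system with nonlinear diffusion, and from a degenerate Cahn–Hilliard equation. Each derivation assumes that the energies converge at positive times. We remove this assumption for all three models, in every dimension and with a rate, as long as the Hele-Shaw flow stays smooth and away from the wall. For density-constrained chemotaxis we obtain the optimal rate $O(\varepsilon)$. We also prove convergence for all times to dissipative solutions, and weak–strong uniqueness for the Hele-Shaw flow.

## 1. Introduction

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be a smooth bounded domain. The Hele-Shaw flow with surface tension $\tau$ moves sets $E_t$, with boundary $\Sigma_t$, outer normal $\nu$ and mean curvature $\kappa$, by
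$$
\Delta q=0\ \text{ in }E_t,\qquad q=\tau\kappa\ \text{ on }\Sigma_t,\qquad \text{normal velocity}=-\partial_\nu q. \tag{HS}
$$
A *smooth solution* is a smooth family $E_t\Subset\Omega$, $0\le t\le T$, solving (HS). Smooth solutions exist locally in time [ES]. We write $\chi=1_{E_t}$ and fix a smooth, compactly supported extension $Q$ of $q$.

### 1.1 The models

In each model $\rho\ge0$ solves $\partial_t\rho+\operatorname{div}(\rho v)=0$ with no flux through $\partial\Omega$, and $0<\varepsilon<1$. Inessential constants are normalized by scaling.

**(I) Density-constrained chemotaxis** [KMW], with $\mu\ge0$:
$$\rho v=\varepsilon^{-1}\rho\nabla\phi-\nabla(p+\mu\rho),\qquad \rho\le1,\quad p\ge0,\quad p(1-\rho)=0.$$

**(II) Keller–Segel with nonlinear diffusion** [M], with $m>2$:
$$\varepsilon\rho v=\rho\nabla\phi-\tfrac12\nabla\rho^m .$$

In (I) and (II), $\phi-\varepsilon^2\Delta\phi=\rho$ in $\Omega$ and $\alpha\phi+\beta\varepsilon\partial_n\phi=0$ on $\partial\Omega$, where $\alpha,\beta\geq0$ and $\alpha+\beta>0$.

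**(III) Cahn–Hilliard with mobility $\rho$** [Gl, KL]:
$$\rho v=w\nabla\rho-\nabla(\rho w),\qquad w=-\varepsilon\Delta\rho+\varepsilon^{-1}W'(\rho),\qquad W(t)=\tfrac14t^2(1-t)^2 .$$
Here $\Omega=\mathbb R^d$ is also allowed. The energy is $J_\varepsilon(\rho)=\int\frac\varepsilon2|\nabla\rho|^2+\varepsilon^{-1}W(\rho)$.

In (I) let $a=\frac12$, and let $f=0$ on $[0,1]$. In (II) let $a=\frac{m-2}{2(m-1)}$, and let $f(\rho)=\frac{\rho^m}{2(m-1)}$ on $[0,\infty)$. Extend $f$ by $+\infty$ and let $f^*$ be its Legendre transform. For these two models put
$$J_\varepsilon(\rho)=\frac1\varepsilon\int_\Omega f(\rho)+a\rho-\tfrac12\rho\phi,\qquad W(t)=\tfrac12t^2-f^*(t-a).$$
In all cases $\tau=\int_0^1\sqrt{2W}$. In (I), $\tau=\frac14$. We set $\mu=0$ in (II) and (III).

A *weak solution* is weakly continuous in time, has constant finite mass, and solves the equations in distributions. For a.e. $t$ it satisfies
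$$F_\varepsilon(\rho(t))+\int_0^t\!\!\int\rho|v|^2\le F_\varepsilon(\rho_0),\qquad F_\varepsilon:=J_\varepsilon+\mu\int\rho\log\rho. \tag{1.1}$$
For a.e. $t$ we require $p\in L^1_{loc}$ in (I), and $\rho\in H^2_{loc}$ and $w\nabla\rho\in L^1_{loc}$ in (III). The solutions of [KMW] and [M] are of this kind. For (III), see [KL] for (1.1) and [LMS] for the standard $H^2$ estimate.

### 1.2 Previous results

Kim, Mellet and Wu [KMW] for (I), Mellet [M] for (II), and Kroemer and Laux [KL] for (III) proved that subsequences converge to characteristic functions. They identified the limit as a BV solution of (HS) *under the assumption*
$$\int_0^TJ_\varepsilon(\rho_\varepsilon)\,dt\to\int_0^TJ_0(\lim\rho_\varepsilon)\,dt, \tag{EA}$$
where $J_0$ is the $\Gamma$-limit. The same assumption appears in [JKM], [EP] and, in 2026, [JM]. The survey [KMW2] calls its removal "an important and challenging problem".

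Varifold solutions of (HS) itself were constructed in [CL]. Unconditional limits are known for the Cahn–Hilliard equation with *constant* mobility [ABC, Ch]. Its limit is the two-phase Mullins–Sekerka flow, for which weak–strong uniqueness holds when $d\le3$ [FHLS]. I know of no earlier unconditional derivation of (HS) from (I)–(III), even for short times, and of no weak–strong uniqueness theorem for (HS).

### 1.3 New results

**Theorem 1.** *Let $(E_t)_{0\le t\le T}$ be a smooth solution of (HS), of any topology. For each of (I)–(III) there are $C,\theta>0$ with the following property. Every weak solution with*
$$h_\varepsilon:=\|\rho_0-\chi_0\|_{L^1}+\big(J_\varepsilon(\rho_0)-\tau P(E_0)\big)_+\le1$$
*satisfies*
$$\operatorname*{ess\,sup}_{t\le T}\Big(\|\rho-\chi\|_{L^1}+|J_\varepsilon(\rho)-\tau P(E_t)|\Big)+\int_0^T\!\!\int\rho|v+\nabla Q|^2\le C(h_\varepsilon+\varepsilon)^\theta .$$

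So for any recovery sequence of initial data, the whole family converges and (EA) holds on $[0,T]$.

**Theorem 2.** *In model (I) let $\rho_0=1_{E_0}$, as in [KMW]. Then, for every $\mu\ge0$ and all admissible $\alpha,\beta$,*
$$\operatorname*{ess\,sup}_{t\le T}\Big(\|\rho-\chi\|_{L^1}+\|\phi-\chi\|_{L^1}+|J_\varepsilon(\rho)-\tfrac14P(E_t)|\Big)+\Big(\int_0^T\!\!\int\rho|v+\nabla Q|^2\Big)^{1/2}\le C\varepsilon .$$

The order of this bound is optimal: $|\nabla\phi|\le C/\varepsilon$ near $\Sigma_t$, which forces $\|\phi-\chi\|_{L^1}\ge c\varepsilon$.

For the global result let $\omega(x)=x\log(3+1/x)$, a concave increasing function. A *dissipative solution* with data $(A_0,F_0)$ consists of sets $A_t$ of constant volume, a velocity $v$ and a function $F$. We require $\partial_t1_{A_t}+\operatorname{div}(1_{A_t}v)=0$ with initial set $A_0$. We also require, for some $K$ and a.e. $t$,
$$\tau P(A_t;\Omega)\le F(t)\le F_0-\int_0^t\!\!\int_{A_{t'}}|v|^2,$$
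$$\Big|\int_{A_t}v\cdot B+\tau\int_{\partial^*A_t}(\mathrm{Id}-\nu\otimes\nu):DB\Big|\le K\|DB\|_\infty\,\omega\big(F(t)-\tau P(A_t;\Omega)\big) \tag{1.2}$$
for all divergence-free $B\in C^1_c(\Omega)$. Every BV solution that satisfies the energy inequality is dissipative, with $K=0$.

**Theorem 3.** *(a) In any of (I)–(III), suppose $\rho_0^\varepsilon\to1_{A_0}$ in $L^1$ and $J_\varepsilon(\rho^\varepsilon_0)\to F_0<\infty$. Then a subsequence of global weak solutions converges in $L^1_{loc}([0,\infty);L^1(\Omega))$ to a dissipative solution.*

*(b) Let $E_t$ be a smooth solution with $\Omega\setminus\overline{E_t}$ connected. Every dissipative solution with data $(E_0,\tau P(E_0))$ satisfies $A_t=E_t$ and $F(t)=\tau P(E_t)$ for a.e. $t\le T$.*

Connectedness cannot be dropped in (b). A spherical shell at rest is a BV solution in the sense of [KMW], whereas under (HS) its hole shrinks. Theorem 1 shows that the diffuse models select the classical evolution in this case too.

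We do not treat smooth solutions that meet $\partial\Omega$, and (1.2) encodes no contact angle. We also do not claim (EA) after the first singularity.

### 1.4 Method

We start from the relative energy of Fischer, Laux and Simon [FLS]; see also [FH]. There are two obstacles.

First, the dissipation lives in the bulk, so we must modulate the energy by the pressure $Q$. The resulting functional is not positive. We restore coercivity by adding a weak norm (§4), in the spirit of White's penalization of unstable minimal surfaces [W].

Second, an incompressible flow stretches the transition layer. This creates a term that is linear in the equipartition defect, so a priori only as small as the square root of the relative energy. For Allen–Cahn systems one can choose a velocity extension with no normal stretching (compare [HL]), but incompressibility forbids this here. We instead test the equation with the generator of dilations of the profile (§3 and §6).

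## 2. Common structure

Primes denote right derivatives. In (I) and (II) set
$$R(t)=(f^*)'(t-a),\qquad r=\rho-R(\phi),\qquad \Gamma=f(\rho)+f^*(\phi-a)-\rho(\phi-a)\ge0 .$$
In (I), $0\le\phi\le1$, $R=1_{\{t\ge1/2\}}$ and $\Gamma=|\phi-\frac12||r|$. In (II), $R(t)=\big(\frac{(t-a)_+}{1-a}\big)^{1/(m-1)}$. In (III) set $\phi=\rho$, $r=\varepsilon w$, $\Gamma=0$ and $a=\frac12$. In all cases
$$-\varepsilon^2\Delta\phi+W'(\phi)=r,\qquad J_\varepsilon(\rho)\ge\int_\Omega e,\qquad e:=\frac\varepsilon2|\nabla\phi|^2+\frac{W(\phi)+\Gamma}\varepsilon . \tag{2.1}$$
In (I) and (II) the inequality follows by testing the equation for $\phi$ with $\phi$, as in [KMW, M]. The difference is a nonnegative boundary term.

Let $S=\sqrt{2W}$ on $[0,1]$ and $S=0$ elsewhere. This function is Lipschitz and comparable to $\min(t,1-t)$ on $[0,1]$, with equality in (I). Put $\Psi(t)=\tau^{-1}\int_0^tS$ and $\psi=\Psi(\phi)$. Functions of one variable, such as $S$, are evaluated at $\phi$ unless stated otherwise.

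In (I) and (II), $W+\Gamma=\big(f(\rho)+a\rho-\frac12\rho^2\big)+\frac12(\rho-\phi)^2$, and the first bracket is at least $c\operatorname{dist}(\rho,\{0,1\})^2$. Hence, in all three models,
$$|\rho-\psi|^2+\operatorname{dist}(\psi,\{0,1\})^2+S^2\le C\varepsilon e,\qquad \tau|\nabla\psi|\le e. \tag{2.2}$$

For $\xi\in C_c^\infty(\Omega;\mathbb R^d)$ with $|\xi|\le1$, define
$$\mathcal E=J_\varepsilon(\rho)-\tau\int\psi\operatorname{div}\xi,\qquad e_\xi=e+S\,\xi\cdot\nabla\phi,$$
$$Y=\varepsilon\nabla\phi+S\xi,\qquad y=S+\varepsilon\xi\cdot\nabla\phi,\qquad \Upsilon=|Y|^2+S^2(1-|\xi|^2).$$
Expanding the squares gives
$$y^2\le\Upsilon,\qquad \Upsilon+2\Gamma\le2\varepsilon e_\xi,\qquad (1-|\xi|)e\le e_\xi,\qquad \int e_\xi\le\mathcal E. \tag{2.3}$$

Finally, each flux law can be written as
$$\rho v=-\nabla\Pi-\varepsilon\operatorname{div}(\nabla\phi\otimes\nabla\phi), \tag{2.4}$$
where $\Pi+\frac\varepsilon2|\nabla\phi|^2$ equals, in (I), (II) and (III) respectively,
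$$p+\mu\rho-\frac{\phi^2}{2\varepsilon},\qquad \frac{\rho^m-\phi^2}{2\varepsilon},\qquad \rho w-\frac{W(\rho)}\varepsilon.$$

## 3. The stress estimate

Fix a time at which $J_\varepsilon(\rho)\le K$ and $D:=\int\rho|v|^2<\infty$. Let $M\in C_c^2(\Omega;\mathbb R^{d\times d})$ and put
$$b=\xi\cdot M\xi,\qquad L=(M+M^T)\xi-b\,\xi,\qquad \mathcal S=\varepsilon\int\nabla\phi\cdot M\nabla\phi-\tau\int\psi\operatorname{div}L .$$
In this section $C_0$ depends only on the model and on $K$. The constant $C$ may also depend on the supports and $C^2$ norms of $\xi$, $M$ and the cutoffs.

**Proposition 4.** $\ |\mathcal S|\le C_0\|M\|_\infty\,\omega(\mathcal E+\varepsilon^{1/8})+C\varepsilon^{1/8}(1+D^{1/2})$.

We first bound the residual $r$. Write $S_\delta=(S-\delta)_+$.

**Lemma 5.** *If $\delta\ge\varepsilon^{1/8}$ and $\zeta\in C_c^\infty(\Omega;[0,1])$, then*
$$\frac1\varepsilon\int\zeta S_\delta|\phi-a||r|\le C_0(\mathcal E+\delta)+C\varepsilon^{1/4}(1+D^{1/2}).$$

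*Proof.* **Model (I).** This follows from $|\phi-a||r|=\Gamma$ and (2.3).

**Model (II).** Let $u=f'(\rho)-(\phi-a)$ and
$$Z=R\min\big(|u|,\tfrac{\phi-a}2\big)1_{\{a<\phi<1\}},\qquad \Theta=\int_{(a,\min(\phi,1))}R(t)\min\big(|u|,\tfrac{t-a}2\big)\,dt,$$
with $\Theta=0$ where $\phi\le a$.

Where $\phi\le a$ we have $|\phi-a||r|\le\Gamma$. Where $\phi>a$, put $x=\rho/R$. Then
$$\phi-a=(1-a)R^{m-1},\qquad u=(\phi-a)(x^{m-1}-1),\qquad \Gamma\ge cR^m(x-1)^2 .$$
So $R\min(|u|,\frac{\phi-a}{2})$ is comparable to $R^m\min(|x-1|,1)$. It follows that
$$|\phi-a||r|\le C_0(\Gamma+Z)\ \text{ on }\{\phi<1\},\qquad Z^2\le C_0\Gamma,\qquad \Theta^2\le C_0\varepsilon e .$$
For the last bound use $\Theta^2\le C_0\Gamma$ if $\phi\le2$, and $\Theta^2\le C_0W$ otherwise.

The flux law gives $\rho^m\in W^{1,1}_{loc}$ and $\nabla u=-\varepsilon v$ on $\{\rho>0\}$. The derivative $\partial_u\Theta$ vanishes unless $|u|<(\phi-a)/2$, and then $\rho$ is comparable to $R$. Hence $|\partial_u\Theta|\le C_0\min(\rho,1)$. The chain rule gives
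$$\nabla\Theta=Z\nabla\phi-\varepsilon\,\partial_u\Theta\,v.$$
To justify it, start the integral defining $\Theta$ at $a+1/n$, so that $\rho$ may be truncated away from $0$, and let $n\to\infty$. Since $S=y-\varepsilon\xi\cdot\nabla\phi$,
$$\frac1\varepsilon\int SZ=\frac1\varepsilon\int Zy+\int\Theta\operatorname{div}\xi-\varepsilon\int\partial_u\Theta\,\xi\cdot v\le C_0\mathcal E+C\varepsilon^{1/2}(1+D^{1/2}).$$
This proves the claim.

**Model (III).** Fix an odd nondecreasing $\mathsf T\in C^1(\mathbb R)$ with $\mathsf T(x)=x$ near $0$ and $\mathsf T=1$ on $[1,\infty)$. Let $\Lambda\ge1$ and $k\in\{S,\Psi\}$, so that $0\le k(\rho)\le C_0\min(\rho,1)$.

The flux law says that $\rho w\in W^{1,1}_{loc}$ and $\nabla w=-v$ on $\{\rho>0\}$. Thus
$$\nabla\big(k\,\mathsf T(w/\Lambda)\big)=k'\mathsf T\,\nabla\rho-\Lambda^{-1}k\,\mathsf T'v\in L^2_{loc},$$
as one sees by first replacing $k$ with $(k-1/n)_+$. Testing the definition of $w$ gives
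$$\int\zeta k\,\mathsf T(w/\Lambda)\,w=\int\zeta\,\mathsf T(w/\Lambda)\Big(\varepsilon k'|\nabla\rho|^2+\frac{kW'}\varepsilon\Big)+O\big(\varepsilon^{1/2}(1+D^{1/2})\big). \tag{3.1}$$
For $k=S$ this yields
$$\int_{\{|w|\ge\Lambda\}}\zeta S|w|\le C_0\int\zeta\,|\mathsf T(w/\Lambda)|\,e+C\varepsilon^{1/2}(1+D^{1/2}). \tag{3.2}$$
Next take $k=\Psi$ and $\Lambda=1/\varepsilon$, and multiply (3.1) by $\varepsilon$. Using $x\mathsf T(x)\ge c\mathsf T(x)^2$, $|W'|\le C_0(W^{1/2}+W)$ and Young's inequality, we get
$$\int\zeta\psi\,\mathsf T(\varepsilon w)^2\le C\varepsilon(1+D^{1/2}). \tag{3.3}$$

Now let $\Lambda=\varepsilon^{-3/4}$ and $Z=|\mathsf T(w/\Lambda)|\le C_0\varepsilon^{-1/4}|\mathsf T(\varepsilon w)|$. Insert $e=e_\xi-\tau\xi\cdot\nabla\psi$ and integrate by parts. By (3.3) with a larger cutoff,
$$\int\zeta Ze\le\mathcal E+\tau\int\psi Z\operatorname{div}(\zeta\xi)+\frac C\Lambda\int\zeta\psi|v|\le\mathcal E+C\varepsilon^{1/4}(1+D^{1/2}).$$
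With (3.2), this handles $\{|w|\ge\Lambda\}$. On the complement,
$$\int_{\{|w|<\Lambda\}}S_\delta|w|\le\frac\Lambda\delta\int S^2\le C_0\frac{\varepsilon^{1/4}}\delta\le C_0\delta .\qquad\square$$

*Proof of Proposition 4.* Since $\tau\nabla\psi=S\nabla\phi$, expanding gives
$$\mathcal S=\frac1\varepsilon\int Y\cdot MY-\frac1\varepsilon\int b\,S\,y. \tag{3.4}$$
The first term has absolute value at most $2\|M\|_\infty\mathcal E$. The second is the stretching term.

Let $g$ be Lipschitz and piecewise $C^1$, with $g=0$ outside $(0,1)$. Pointwise,
$$g'\varepsilon^2|\nabla\phi|^2+gSS'=g'\Upsilon-(g'S-gS')y-\varepsilon\,\xi\cdot\nabla(gS).$$
Testing (2.1) with $b\,g(\phi)$ therefore gives
$$\frac1\varepsilon\int b\,(g'S-gS')\,y=\frac1\varepsilon\int b\,(g'\Upsilon-gr)+\int gS\operatorname{div}(b\xi)+\varepsilon\int g\,\nabla b\cdot\nabla\phi. \tag{3.5}$$

Choose
$$\delta=\mathcal E+\varepsilon^{1/8},\qquad \ell=\log(3+1/\delta),\qquad g=S_\delta z,\qquad z(t)=\int_a^t\frac{dt'}{S(t')}.$$
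On $\{S>\delta\}$ we have $|z|\le C_0\ell|t-a|$ and $g'S-gS'=S-\delta+\delta zS'$. With $\sigma=\min(S,\delta)$, it follows that
$$|g|\le C_0\ell S_\delta|t-a|,\qquad |g'|\le C_0\ell,\qquad |S-(g'S-gS')|\le C_0\ell\sigma .$$
By Lemma 5, (2.2) and (2.3), the right side of (3.5) is bounded in absolute value by
$$C_0\|M\|_\infty\ell\delta+C\ell\varepsilon^{1/4}(1+D^{1/2}). \tag{3.6}$$

It remains to bound $\|M\|_\infty\ell\varepsilon^{-1}\int\sigma|y|$. Let $k(t)=\int_0^t\sigma$. From $\sigma^2\le\sigma S=\sigma y-\varepsilon\xi\cdot\nabla k(\phi)$ we obtain
$$\sigma^2\le y^2-2\varepsilon\,\xi\cdot\nabla k(\phi). \tag{3.7}$$
We have $k(1)\le\delta$, $|k-k(1)\Psi|\le C_0S^2$ and $\int|\nabla\psi|\le C_0$. Integrating (3.7) therefore gives $\varepsilon^{-1}\int\sigma^2\le C_0\delta+C\varepsilon$. So the remaining term is also bounded by (3.6). Since $\ell\delta=\omega(\delta)$ and $\ell\le C\varepsilon^{-1/8}$, the proposition follows. $\square$

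## 4. Stability of smooth Hele-Shaw flows

Fix a smooth solution. Choose a smooth bounded domain $U\Subset\Omega$ containing every $\overline{E_t}$ and the support of $Q$. We take $U$ to be $\Omega$ minus a thin collar, or a large ball if $\Omega=\mathbb R^d$. All constants below are uniform in $t\in[0,T]$.

Let $s$ be the signed distance to $\Sigma_t$, positive outside. It is smooth on a tube $\{|s|\le\lambda_0\}\subset U$, with $\lambda_0<1$. Put
$$\vartheta=\min(|s|,1),\qquad \xi=\gamma(s)\nabla s.$$
Here $\gamma\in C_c^\infty(-\lambda_0,\lambda_0)$ equals $1-s^2$ near $0$, and $0\le\gamma<1$ for $s\ne0$. Then
$$1-|\xi|\ge c\vartheta^2,\qquad |Q-\tau\operatorname{div}\xi|\le C\vartheta. \tag{4.1}$$

### 4.1 The extended velocity

Fix a small $r_0>0$ and a radial $\zeta_0\in C_c^\infty(B_{r_0})$ of integral one. In each component $O_i$ of $U\setminus\overline{E_t}$ choose a ball $B_{4r_0}(x_i)$.

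Let $B_0\in C_c^\infty(U)$ extend $-\nabla q$, and put $c_i=\int_{O_i}\operatorname{div}B_0$. The function $\operatorname{div}B_0-c_i\zeta_0(\cdot-x_i)$ has mean zero on $O_i$ and lies in $H_0^k(O_i)$ for all $k$. By Bogovskii's theorem [Ga, §III.3], it is the divergence of a field in $H^{k+1}_0(O_i)$, with a corresponding norm bound. The bound is uniform in $t$, because the domains form a smooth compact family.

Subtracting these fields gives $B$, supported in $\overline U$ and bounded in $C^3$, with
$$B=-\nabla q\ \text{ on }E_t,\qquad \operatorname{div}B=\sum_ic_i\zeta_0(\cdot-x_i).$$
If $\Omega\setminus\overline{E_t}$ is connected, there is one component and $c_1=0$, so $\operatorname{div}B=0$. Define $b$ and $L$ as in §3, with $M_{ij}=\partial_jB_i$.

**Lemma 6.** *We have $|B+\nabla Q|\le C\vartheta(1-\chi)$, and*
$$\int\chi\,(B\cdot\nabla Q+\tau\operatorname{div}L)=0,\qquad |\partial_tQ+B\cdot\nabla Q+\tau\operatorname{div}L|\le C\vartheta .$$

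*Proof.* The first claim is clear. On $\Sigma_t$ we have $L\cdot\nu=\nu\cdot M\nu=-\operatorname{div}_{\Sigma}B$. Hence
$$\tau\int\chi\operatorname{div}L=-\int_{\Sigma_t}q\,B\cdot\nu=\int\chi|\nabla q|^2,$$
which is the second claim.

For the third it suffices to show that the expression vanishes on $\Sigma_t$. The operator $D_t=\partial_t+B\cdot\nabla$ is tangent to the moving interface, so $D_tQ=\tau D_t\operatorname{div}\xi$ there. Since $\operatorname{div}B=0$ near $\Sigma_t$,
$$D_t\operatorname{div}\xi+\operatorname{div}L=\operatorname{div}\Xi,\qquad \Xi:=D_t\xi+M^T\xi-b\,\xi .$$
On $\Sigma_t$ we have $D_ts=0$, so $D_t\nabla s+M^T\nabla s=\nabla D_ts$ is normal. Its normal component is $b$. Thus $\Xi=0$ on $\Sigma_t$, and there $\operatorname{div}\Xi=\partial_\nu(\Xi\cdot\xi)$. This vanishes because
$$\Xi\cdot\xi=\gamma\gamma'D_ts+b(1-\gamma^2)=O(s^2).\qquad\square$$

### 4.2 An interpolation inequality

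Let $\|\cdot\|_*$ be the norm dual to the Lipschitz functions on $U$ that vanish on $\partial U$. For a density $\rho$ and a set $A\subset U$ of finite perimeter, put
$$V(\rho)=\int_U|\rho-\chi|\vartheta,\qquad X(A)=\int_{U\cap\partial^*A}(1-\xi\cdot\nu_A).$$

**Lemma 7.** *We have $|A\triangle E_t|^2\le CV(1_A)$. For each $\delta>0$ there is $C_\delta$ such that*
$$V(1_A)\le\delta X(A)+C_\delta\|1_A-\chi\|_*^2 .$$

*Proof.* Abbreviate these quantities by $V$, $X$ and $N=\|1_A-\chi\|_*$. The first claim follows from $|A\triangle E_t|\le C\lambda+V/\lambda$ for $0<\lambda\le1$. Testing with $(1-2\chi)\min(\lambda,\operatorname{dist}(\cdot,\Sigma_t\cup\partial U))$ similarly gives
$$V\le|A\triangle E_t|\le CN^{1/2}.$$

Now fix $\lambda<\lambda_0$, small in terms of $\delta$. The second claim is trivial when $N$ is bounded below. By the last display it also holds when $X$ is bounded below and $N$ is small enough. So we may assume that $X$ and $|A\triangle E_t|$ are as small as we wish, depending on $\lambda$.

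On $O=U\cap\{|s|>\lambda/2\}$, (4.1) gives $P(A;O)\le C_\lambda X$. The relative isoperimetric inequality on each component of $O$ yields
$$|(A\triangle E_t)\cap O|\le C_\lambda X^{d/(d-1)}\le\lambda X. \tag{4.2}$$

Identify $\{|s|<\lambda\}$ with $\Sigma_t\times(-\lambda,\lambda)$, and let $\pi$ be the projection to $\Sigma_t$. As in [FH] we use a fibrewise height, here $h=\int_{-\lambda}^\lambda(1_A-\chi)\,ds$.

By BV slicing, the fibres on which $1_A$ has an upward jump have measure at most $CX$, since $\xi\cdot\nu_A\le0$ at such a jump. On almost every other fibre $A$ is the interval $(-\lambda,h)$. Therefore
$$V\le C\|h\|_2^2+C\lambda X. \tag{4.3}$$

Let $Z$ be a smooth tangent field on $\Sigma_t$. The function $|Z\circ\pi|^2$ is constant along $\xi$, so
$$\int_{\partial^*A\cap\{|s|<\lambda_0\}}|Z\circ\pi|^2\le\|Z\|_\infty^2X+\int_A|Z\circ\pi|^2\operatorname{div}\xi\le\|Z\|_\infty^2X+C\|Z\|_2^2 .$$
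The part of $\nu_A$ orthogonal to $\nabla s$ has squared length at most $2(1-\xi\cdot\nu_A)$. Integrating by parts in the product coordinates and using Cauchy–Schwarz, we obtain
$$\Big|\int_{\Sigma_t}h\operatorname{div}_\Sigma Z\Big|\le C\big(X\|Z\|_\infty+X^{1/2}\|Z\|_2\big).$$
By approximation this applies to $Z=\nabla_\Sigma\zeta$, where $\zeta-\Delta_\Sigma\zeta=h$. Elliptic regularity gives $\|Z\|_\infty\le C\|h\|_\infty\le C\lambda$, and $\|Z\|_2\le\|h\|_{H^{-1}}$. Hence
$$\|h\|_2^2=\int h\zeta-\int h\Delta_\Sigma\zeta\le C\lambda X+C\lambda^{-1}\|h\|_{H^{-1}}^2 .$$

Take $k$ with $H^k(\Sigma_t)\subset C^1$. Cutting off test functions in $s$ and using (4.2), we get $\|h\|_{H^{-k}}\le C_\lambda(N+X)$. Interpolating $H^{-1}$ between $L^2$ and $H^{-k}$ now gives
$$\|h\|_2^2\le C\lambda X+C_\lambda(N^2+X^2).$$
Since $X$ is small, (4.3) finishes the proof. $\square$

### 4.3 The stability estimate

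Write $\mathcal D=\int\rho|v+\nabla Q|^2$. Let $\omega_*$ be either $\omega$ or the identity.

**Proposition 8.** *Let $\rho\ge0$ be a weakly continuous solution of $\partial_t\rho+\operatorname{div}(\rho v)=0$ with $\int_U\rho\le K$. Let $F$ be measurable with $F(t)+\int_0^t\int\rho|v|^2\le F_0\le K$ for a.e. $t$, and let $\eta\in[0,1]$. Suppose that for a.e. $t$ there are a number $\mathcal E\ge0$ and a set $A\subset U$ such that*

- **(S1)** $\ \mathcal E/K\le F(t)-\tau\int\rho\operatorname{div}\xi+K\eta$;
- **(S2)** $\ X(A)\le K\mathcal E$, $\ \|\rho-1_A\|_{L^1(U)}^2\le K\eta$, *and* $\int_U|\rho-1_A|\vartheta\le K(\eta+\sqrt{\eta\mathcal E})$;
- **(S3)** $\ \tau\int\rho\operatorname{div}L-\int\rho v\cdot B\le K\omega_*(\mathcal E+\eta)+KV(\rho)+\frac14\mathcal D$.

*Put $h_0=(F_0-\tau P(E_0))_++\|\rho_0-\chi_0\|_{L^1(U)}+\eta$. Then for a.e. $t\le T$,*
$$\mathcal E+\|\rho-\chi\|^2_{L^1(U)}+\int_0^t\mathcal D\le Ch_0^{\theta}.$$
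*The constants $C,\theta>0$ depend only on $K$ and the fixed geometric data. If $\omega_*$ is the identity, then $\theta=1$.*

*Proof.* Set
$$H=F-\tau P(E_t)-\int(\rho-\chi)Q,\qquad n(t)=\|\rho_0-\chi_0\|_{L^1(U)}+\int_0^t\|\rho v+\chi\nabla Q\|_{L^1(U)} .$$
Since $\partial_t\chi=\operatorname{div}(\chi\nabla Q)$, we have $\|\rho-\chi\|_*\le n$.

*Coercivity.* By (S1), (4.1) and $P(E_t)=\int\chi\operatorname{div}\xi$, we have $\mathcal E\le KH+CV(\rho)+C\eta$. By Lemma 7 and (S2), $V(\rho)\le\delta\mathcal E+C_\delta(n^2+\eta)$ for every $\delta>0$. So for a large constant $\Lambda$,
$$\mathcal G:=H+\Lambda(n^2+\eta)\ge c\big(\mathcal E+V(\rho)+n^2+\eta+\|\rho-\chi\|_{L^1(U)}^2\big). \tag{4.4}$$
The last term comes from (S2) and the first claim of Lemma 7.

*Evolution.* We have $\frac d{dt}\tau P(E_t)=-\int\chi|\nabla Q|^2$, and therefore
$$\frac d{dt}\Big(\tau P(E_t)-\int\chi Q\Big)=-\int\chi\,\partial_tQ.$$
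The energy inequality and the continuity equation give $H(t)\le Ch_0+\int_0^tI$, where
$$I=-\int\rho v\cdot(v+\nabla Q)-\int(\rho-\chi)\partial_tQ .$$
Using the integral identity in Lemma 6, we rewrite this as
$$\begin{aligned}I={}&-\mathcal D+\int\rho(B+\nabla Q)\cdot(v+\nabla Q)+\Big(\tau\int\rho\operatorname{div}L-\int\rho v\cdot B\Big)\\&-\int(\rho-\chi)\big(\partial_tQ+B\cdot\nabla Q+\tau\operatorname{div}L\big).\end{aligned}$$
By Lemma 6, the second term is at most $\frac14\mathcal D+CV(\rho)$ and the fourth is at most $CV(\rho)$. With (S3) and (4.4), this gives $I\le-\frac12\mathcal D+C\omega_*(\mathcal G)$.

Also $n'\le C\mathcal D^{1/2}+C\|\rho-\chi\|_{L^1(U)}$, so $\Lambda(n^2)'\le\frac14\mathcal D+C\mathcal G$. Altogether,
$$\mathcal G(t)+\frac14\int_0^t\mathcal D\le Ch_0+C\int_0^t\omega_*(\mathcal G).$$
The function $\mathcal G$ is bounded, by (S1) and the energy inequality. Gronwall's lemma concludes if $\omega_*$ is the identity. Otherwise Osgood's lemma concludes, with $\theta=\exp(-CT)$. $\square$

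## 5. Proofs of Theorems 1 and 3

When $E_t$ has holes, $\operatorname{div}B$ need not vanish, and we must estimate the pressure inside them.

**Lemma 9.** *Suppose $\nabla\Pi=F_1+\operatorname{div}F_2$ in $B_{3r_0}(x_0)$, with $\Pi,F_1,F_2\in L^1$. If $O\subset B_{r_0}(x_0)$ has at least half the measure of that ball, then*
$$|\Pi*\zeta_0(x_0)|\le C\Big(\|F_1\|_1+\|F_2\|_1+\int_O|\Pi|\Big).$$

*Proof.* By mollification we may assume that the functions are smooth. Let $\mathcal N$ be the fundamental solution of $\Delta$ and $\mathcal K=\nabla(\mathcal N-\mathcal N*\zeta_0)$. By Newton's theorem, $\mathcal K$ is supported in $\overline{B_{r_0}}$. On $B_{r_0}(x_0)$ we therefore have
$$\Pi-\Pi*\zeta_0=\mathcal K*F_1+\nabla\mathcal K*F_2 .$$
The Calderón–Zygmund weak $(1,1)$ inequality and Chebyshev's inequality give a point $x\in O$ at which both $|\Pi-\Pi*\zeta_0|$ and $|\Pi|$ obey the claimed bound. Finally, $|\nabla(\Pi*\zeta_0)|\le C(\|F_1\|_1+\|F_2\|_1)$ on $B_{r_0}(x_0)$. $\square$

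*Proof of Theorem 1.* By (1.1), $J_\varepsilon(\rho(t))\le C$. We apply Proposition 8 with $F=F_\varepsilon(\rho)$, the relative energy $\mathcal E$ of §2, $\eta=\varepsilon^{1/8}$ and $\omega_*=\omega$.

**(S1).** By (2.2), $\|\rho-\psi\|_{L^1(U)}\le C\varepsilon^{1/2}$. In (I) we also have $|\rho\log\rho|\le C\sqrt{\rho(1-\rho)}\le C\sqrt{\varepsilon e}$. These two bounds give (S1).

**(S2).** By the coarea formula,
$$\tau\int_0^1X(U\cap\{\psi>l\})\,dl=\tau\int_U\big(|\nabla\psi|+\xi\cdot\nabla\psi\big)\le\mathcal E.$$
Choose $l\in(\frac14,\frac34)$ so that $A=U\cap\{\psi>l\}$ has $X(A)\le C\mathcal E$. On $U$ we have $|\psi-1_A|\le4\operatorname{dist}(\psi,\{0,1\})$, so (2.2) gives $\|\rho-1_A\|_{L^1(U)}\le C\varepsilon^{1/2}$.

**(S3).** Suppose first that $\rho\ge\frac14$ on half of some ball $B_{r_0}(x_i)$. Then $V(\rho)\ge c$. The left side of (S3) is at most $C(1+\mathcal D^{1/2})$, so (S3) holds.

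Otherwise we use (2.4), which gives
$$\tau\int\rho\operatorname{div}L-\int\rho v\cdot B=-\mathcal S+\tau\int(\rho-\psi)\operatorname{div}L-\sum_ic_i\,\Pi*\zeta_0(x_i). \tag{5.1}$$
Apply Lemma 9 with $O=B_{r_0}(x_i)\cap\{\rho<\frac14\}$. On $B_{3r_0}(x_i)$ we have $\chi=0$, $\vartheta\ge c$ and $e\le Ce_\xi$. Thus
$$\int_{B_{3r_0}(x_i)}\big(\rho|v|+\varepsilon|\nabla\phi|^2\big)\le C\big(\mathcal E+V(\rho)+\sqrt{V(\rho)\mathcal D}\big).$$
In (I) and (II), on $O$ we have $\rho+\phi^2\le C\varepsilon e$, and $p=0$ in (I). So $|\Pi|\le Ce$ on $O$, and
$$|\Pi*\zeta_0(x_i)|\le C\big(\mathcal E+V(\rho)+\sqrt{V(\rho)\mathcal D}\big). \tag{5.2}$$
In (III), $|\Pi|\le e+CS|w|$ on $O$. By (3.2) with $\Lambda=1$, and since $\int_US\le C\varepsilon^{1/2}$, (5.2) holds with the extra term $C\varepsilon^{1/2}(1+D^{1/2})$.

Now (S3) follows from (5.1), Proposition 4, the bound $D\le2\mathcal D+C$ and Young's inequality.

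Proposition 8 bounds $\mathcal E$, $\|\rho-\chi\|_{L^1(U)}$ and $\int_0^T\mathcal D$. Conservation of mass gives
$$\int_{\Omega\setminus U}\rho\le h_\varepsilon+\|\rho-\chi\|_{L^1(U)}.$$
Finally, $|J_\varepsilon(\rho)-\tau P(E_t)|\le\mathcal E+C\|\psi-\chi\|_{L^1(U)}$. $\square$

*Proof of Theorem 3.* For a unit vector $\nu$,
$$|\nu\cdot M\nu-L\cdot\nu|=|(\nu-\xi)\cdot M(\nu-\xi)-b(1-\xi\cdot\nu)|\le3|M|(1-\xi\cdot\nu). \tag{5.3}$$

(a) By (1.1), $t\mapsto\int\rho_\varepsilon\zeta$ is uniformly Hölder continuous for each test function $\zeta$. By (2.2), $\rho_\varepsilon(t)$ is $O(\varepsilon^{1/2})$-close in $L^2$ to a bounded sequence in $BV_{loc}$. So along a subsequence, $\rho_\varepsilon(t)\to1_{A_t}$ in $L^1$ for a.e. $t$. When $\Omega=\mathbb R^d$, tightness follows by testing the continuity equation with slowly varying cutoffs.

We may assume that the fluxes converge as measures and that $J_\varepsilon(\rho_\varepsilon)\to F$ weakly-$*$ in $L^\infty$. By lower semicontinuity of $(\rho,j)\mapsto\iint|j|^2/\rho$, the limit flux has the form $1_{A_t}v$. The continuity equation and the energy inequality pass to the limit, and (2.2) gives $\tau P(A_t;\Omega)\le F(t)$.

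Fix any $\xi$ as in §2 and a smooth, compactly supported, divergence-free $B$. Let $M=DB$. By (2.4), $\int\rho v\cdot B=\varepsilon\int\nabla\phi\cdot M\nabla\phi$. Integrate Proposition 4 against nonnegative functions of time and let $\varepsilon\to0$. Since $\omega$ is concave, we obtain for a.e. $t$
$$\Big|\int_{A_t}v\cdot B-\tau\int_{\partial^*A_t}L\cdot\nu\Big|\le C_0\|DB\|_\infty\,\omega\Big(F(t)-\tau\int_{\partial^*A_t}\xi\cdot\nu\Big).$$
By separability, the exceptional set of times can be taken independent of $\xi$ and $B$. The constant $C_0$ does not depend on $\xi$. Letting $\xi\to\nu$ in $L^1(\Omega\cap\partial^*A_t)$ and using (5.3) gives (1.2).

(b) Apply Proposition 8 with
$$\rho=1_{A_t},\qquad A=A_t\cap U,\qquad \eta=0,\qquad \mathcal E=\big(F-\tau P(A_t;\Omega)\big)+\tau\int_{\Omega\cap\partial^*A_t}(1-\xi\cdot\nu).$$
Conditions (S1) and (S2) are immediate. The field $B$ of §4.1 is divergence-free, so (S3) follows from (1.2) and (5.3). Since $h_0=0$, we get $\mathcal E=0$ and $A_t\cap U=E_t$. Conservation of volume gives $A_t=E_t$. $\square$

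## 6. The optimal rate: proof of Theorem 2

We consider model (I), so $S=\min(\phi,1-\phi)$, and we may assume that $\varepsilon$ is small. We verify the hypotheses of Proposition 8 with $\eta=\varepsilon^2$ and $\omega_*$ the identity. Put $\mathfrak o=\varepsilon^2+\varepsilon\mathcal E^{1/2}$, and recall that $\mathcal E\le C$.

Call a function *thin* if its $L^2$ norm is $O(\varepsilon^{1/2})$, and *negligible* if its $L^2$ norm is $O(\varepsilon^{1/2}(\mathcal E^{1/2}+\varepsilon))$. By (2.2) and (2.3), $S$ and $\varepsilon\nabla\phi$ are thin, while $Y$, $y$ and $S\sqrt{1-|\xi|^2}$ are negligible. A thin function times a negligible one has integral $O(\mathfrak o)$. A product of two negligible functions has integral $O(\varepsilon(\mathcal E+\varepsilon^2))$.

**Step 1: cancellation by symmetry.** Suppose $|k|\le CS^2$ and $k(1-t)=-k(t)$ for $t\ne\frac12$. Then
$$\Big|\int\zeta\,k(\phi)\Big|\le C\|\zeta\|_{C^1}\,\mathfrak o. \tag{6.1}$$
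Indeed, $k(\phi)=(k/S)y-\varepsilon\xi\cdot\nabla k_1(\phi)$, where $k_1(t)=\int_0^tk/S$. The first term is thin times negligible. By symmetry $|k_1|\le CS^2$, so the second contributes $O(\varepsilon^2)$ after integration by parts.

**Step 2: (S1) and (S2).** For $\lambda\le\frac14$, the argument for (3.7) applies to $\sigma=S1_{\{|t-1/2|<\lambda\}}$. It gives
$$|\{|\phi-\tfrac12|<\lambda\}|\le C\varepsilon(\lambda+\mathcal E). \tag{6.2}$$
Since $\Gamma=|\phi-\frac12||r|$, we get $\int|r|\le C\varepsilon(\lambda+\mathcal E/\lambda)$, and hence $\int|r|\le C\mathfrak o$. The function $R-\Psi$ satisfies the hypotheses of Step 1. Therefore
$$\Big|\int\zeta(\rho-\psi)\Big|\le C\|\zeta\|_{C^1}\,\mathfrak o. \tag{6.3}$$

Suppose $\mu>0$. Where $\phi\ge\frac12$, we have $-\rho\log\rho\le1-\rho=|r|$. Where $\phi<\frac12$, use
$$-\rho\log\rho\le\rho x+\exp(-x),\qquad x=\frac{|\phi-1/2|}{4\mu\varepsilon}.$$
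There $\mu\rho x=\Gamma/(4\varepsilon)$. By (6.2) and the layer-cake formula, $\int\exp(-x)\le C\mathfrak o$. Hence $\mu\int\rho\log\rho\ge-\frac14\mathcal E-C\mathfrak o$. Together with (6.3), this proves (S1).

For the set $A$ of §5 we have $|\rho-\psi|+|\psi-1_A|\le|r|+CS^2\le C\varepsilon e$ on $U$. Also $\int\vartheta e\le C\mathcal E^{1/2}$, by (4.1), (2.3) and Cauchy–Schwarz. This proves (S2).

**Step 3: (S3).** By (5.1), (5.2), (6.3) and (3.4), it suffices to show
$$\frac1\varepsilon\int bSy=O(\mathcal E+\varepsilon^2). \tag{6.4}$$
Choose a smooth $k$ on $[0,1]$ with $0\le k(t)\le t$, $k(t)=t$ near $0$, and $k=0$ for $t\ge\frac18$. Split $S(t)=S_c(t)+k(t)+k(1-t)$.

*The core.* Use (3.5) with $g(t)=S(t)\int_{1/2}^tS_c/S^2$, for which $g'S-gS'=S_c$. This $g$ is Lipschitz, odd about $\frac12$, and satisfies $|g|\le CS|t-\frac12|$.

The first term on the right of (3.5) is then $O(\mathcal E)$. The second is $O(\mathfrak o)$ by (6.1). The third equals $-\varepsilon\int\Delta b\int_0^\phi g$, which is $O(\varepsilon^2)$ because $|\int_0^tg|\le CS^2$.

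*The tails.* To avoid the logarithm of §3 we use a nonlocal test function. Let $\Phi_l$ be the flow of $\xi$ at the fixed time, and put
$$\mathcal Au(x)=\int_0^\infty\exp(-l)\,u(\Phi_{-\varepsilon l}x)\,dl,\qquad G=\mathcal A\big(k(\phi)\big).$$
Then $G+\varepsilon\xi\cdot\nabla G=k(\phi)$.

We have $|\Phi_l x-x|\le|l|$ and $|D\Phi_l-\mathrm{Id}|\le\exp(C|l|)-1$. By Minkowski's inequality, $\mathcal A$ is bounded on $L^2$, and for Lipschitz $\zeta$
$$\|\mathcal A(\zeta u)-\zeta\mathcal Au\|_2\le C\varepsilon\operatorname{Lip}(\zeta)\|u\|_2,\qquad \|\nabla\mathcal Au-\mathcal A\nabla u\|_2\le C\varepsilon\|\nabla u\|_2 .$$
The function $\sqrt{1-|\xi|^2}$ is Lipschitz. Hence $G$ and $G_1:=-\mathcal A(k'S)$ are thin, and become negligible when multiplied by $\sqrt{1-|\xi|^2}$.

Write $\equiv$ for equality up to negligible functions. From $\varepsilon\nabla\phi\equiv-S\xi$ we get $\varepsilon\nabla G\equiv G_1\xi$. Taking the scalar product with $\xi$ gives $G_1\equiv k-G$. Thus
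$$\varepsilon\nabla G\equiv(k-G)\xi .$$

If $\phi(x)\ge\frac14$ and $k(\phi(\Phi_{-\varepsilon l}x))\ne0$, then $\varepsilon\xi\cdot\nabla\phi\le y$ implies
$$\tfrac18\le\phi(x)-\phi(\Phi_{-\varepsilon l}x)\le\int_0^l|y|(\Phi_{-\varepsilon l'}x)\,dl' .$$
Hence $G1_{\{\phi\ge1/4\}}\le\mathcal A|y|$, which is negligible.

Let $j$ be smooth, with $j=1$ on $[0,\frac14]$ and $j=0$ on $[\frac13,1]$. The bounded thin function $\tilde g=j(\phi)G$ then satisfies
$$\varepsilon\nabla\tilde g\equiv(k-\tilde g)\xi. \tag{6.5}$$

On $\{\phi<\frac12\}$ the equation for $\phi$ reads
$$\rho=y-\varepsilon\operatorname{div}Y+\varepsilon\phi\operatorname{div}\xi.$$
Test it with $b\tilde g/\varepsilon$. The left side is $O(\mathcal E)$, since $\rho\le6\Gamma$ where $\tilde g\ne0$. By (6.5) and $\xi\cdot Y=y-S(1-|\xi|^2)$, the expression $\tilde gy+\varepsilon\nabla\tilde g\cdot Y$ equals $ky$ up to products of two negligible functions. Also $\int\tilde g\,Y\cdot\nabla b=O(\mathfrak o)$. Therefore
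$$\frac1\varepsilon\int b\,k(\phi)\,y=-\int b\,\phi\tilde g\operatorname{div}\xi+O(\mathcal E+\varepsilon^2).$$

By (6.5) again, $\varepsilon\xi\cdot\nabla(\phi\tilde g)$ equals $\phi k-2\phi\tilde g$ up to products of a thin and a negligible function. Multiply by $b\operatorname{div}\xi$ and integrate by parts, using $\int|\phi\tilde g|\le C\varepsilon$. This gives
$$\frac1\varepsilon\int b\,k(\phi)\,y=-\frac12\int b\,\phi\,k(\phi)\operatorname{div}\xi+O(\mathcal E+\varepsilon^2).$$

The substitution $(\rho,\phi,\xi)\mapsto(1-\rho,1-\phi,-\xi)$ preserves the interior equation for $\phi$, as well as $S$, $y$, $b$, $\Gamma$ and $e_\xi$. So also
$$\frac1\varepsilon\int b\,k(1-\phi)\,y=\frac12\int b\,(1-\phi)\,k(1-\phi)\operatorname{div}\xi+O(\mathcal E+\varepsilon^2).$$
The two leading terms add up to $O(\mathfrak o)$, by (6.1). This proves (6.4).

**Step 4: the initial energy.** Let $\mathsf G_\varepsilon$ be the kernel of $(1-\varepsilon^2\Delta)^{-1}$ on $\mathbb R^d$. Its one-dimensional marginals are $\frac1{2\varepsilon}\exp(-|x|/\varepsilon)$. Hence
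$$\int\chi_0(1-\mathsf G_\varepsilon*\chi_0)=\frac12\iint\mathsf G_\varepsilon(z)|\chi_0(x+z)-\chi_0(x)|\le\frac12\int_{\Sigma_0}\!\int\mathsf G_\varepsilon(z)|z\cdot\nu|\,dz=\frac\varepsilon2P(E_0).$$
Since $E_0\Subset\Omega$ and $\phi\ge0$ on $\partial\Omega$, the maximum principle gives $\phi(\cdot,0)\ge\mathsf G_\varepsilon*\chi_0-C\exp(-c/\varepsilon)$. Thus
$$F_\varepsilon(\chi_0)=\frac1{2\varepsilon}\int\chi_0(1-\phi)\le\tfrac14P(E_0)+C\varepsilon^2,$$
so $h_0\le C\varepsilon^2$.

Proposition 8 and conservation of mass now give
$$\mathcal E+\|\rho-\chi\|_{L^1}^2+\int_0^T\mathcal D\le C\varepsilon^2 .$$
The bound on the energy follows as in §5, using $\|\rho-\psi\|_{L^1}\le C\varepsilon$. Finally, $|\rho-\phi|\le|r|+S$, and $\int S=\int y+\varepsilon\int\phi\operatorname{div}\xi\le C\varepsilon$. Hence $\|\phi-\chi\|_{L^1}\le C\varepsilon$. $\square$
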